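\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\B{\mathbb{B}}

\def\Lr{L_r}
\def\Lh{L_h}
\def\LH{L_H}
\def\LM{L_M}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Myrberg points and normal subgroups]
{On Myrberg points and horospheric limit sets of normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Falk and Matsuzaki proved that every Myrberg limit point of a non-elementary
Kleinian group is a horospheric limit point of each infinite normal subgroup.
From this they obtained an answer to a question of Tukia for normal subgroups
of groups of divergence type. We give a proof of their theorem which consists
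of one identity for the Poisson kernel and one passage to the limit.
\end{abstract}

\maketitle

%--------------------------------------------------------------------------
\section{Introduction and statement of results}
%--------------------------------------------------------------------------

The conservative part of the boundary action of a Kleinian group $G$ is
described by the way orbits enter horoballs. For the Lebesgue measure,
Sullivan \cite{sul81} identified it with the horospheric limit set $\Lh(G)$.
For a conformal measure without atoms, Tukia \cite{tuk97} identified it with
the big horospheric limit set $\LH(G)$, and he raised the question of the size
of $\LH(G)\setminus\Lh(G)$.

Now let $N$ be an infinite normal subgroup of a non-elementary Kleinian group
$G$. Matsuzaki \cite[Th.6]{mat02} showed that radial limit points of $G$ belong
to $\LH(N)$. Falk and Matsuzaki \cite[Th.5.1]{fm20} then showed that Myrberg
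limit points of $G$ belong even to $\Lh(N)$. They concluded
\cite[Th.5.2]{fm20} that $\LH(N)\setminus\Lh(N)$ is null for the Patterson
measure of $G$ whenever $G$ is of divergence type. In this note we give a short
proof of these two results of Falk and Matsuzaki (see
Theorem~\ref{inclusion} and Theorem~\ref{nullset}).

The argument in \cite{fm20} starts from a loxodromic element of $N$. The ray
towards a Myrberg point is made to follow translates of longer and longer
pieces of its axis. Distances between orbit points under conjugates of high
powers of the element are then estimated up to additive constants, and the
midpoints of certain long segments are seen to go deep into the horoballs.
Testing Busemann functions on conjugates of a loxodromic element is also a
known device in the ergodic theory of horospherical foliations; see
Roblin \cite{rob03} and, in combination with Myrberg points,
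Lee and Oh \cite{lo20}. For the larger class of confined subgroups, and in much
more general spaces, Choi, Gekhtman, Yang and Zheng \cite{cgyz24} have proved
that the big horospheric limit set has full measure.

From \cite{mat02} and \cite{fm20} we keep the idea of looking for the required
orbit points among the conjugates of elements of $N$. What we change is the
geodesic to which the Myrberg property is applied. Instead of an axis, we take
\emph{the geodesic from $x$ to $h(x)$}, where $h$ is any element of $N$ and $x$
is any limit point that it moves. The depth reached by a conjugate of $h$ is
given by an exact formula, and for this choice its denominator tends to zero.
Consequently we need no loxodromic element, no powers and no distance
estimates. We are not aware of an earlier proof along these lines.

The proof of the inclusion uses only the definitions and two elementary
formulae for M\"obius transformations. The statement about measures needs in
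addition the full measure of the Myrberg limit set, as it does in \cite{fm20}.
Section~\ref{further-section}, on which nothing before it depends, shows that
the classical ergodicity theorem can be used for this purpose instead, and
that our formula also gives Matsuzaki's inclusion.

%--------------------------------------------------------------------------
\section{Preliminaries}
\label{preliminaries-section}
%--------------------------------------------------------------------------

\subsection{Horoballs and the Poisson kernel}
We work in the ball $\B^{n+1}$, $n\geq 1$, with origin $o$, boundary $\S^n$ and
hyperbolic distance $d$. An isometry $g$ of $\B^{n+1}$ is a M\"obius
transformation, and its linear stretching factor $|g'|$ is positive and
continuous on the closed ball. For $z,w$ in the closed ball one has
\begin{equation}\label{moebius}
1-|g(z)|^2=|g'(z)|\,(1-|z|^2),\qquad
|g(z)-g(w)|^2=|g'(z)|\,|g'(w)|\,|z-w|^2
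\end{equation}
(see e.g. \cite[Ch.1]{nic89}). The \emph{Poisson kernel} is
$$
P(z,\xi):=\frac{1-|z|^2}{|z-\xi|^2}\qquad (z\in\B^{n+1},\ \xi\in\S^n).
$$
Clearly $P(o,\xi)=1$, and dividing the two formulae in \eqref{moebius} gives
\begin{equation}\label{poisson}
P(g(z),g(\xi))=P(z,\xi)/|g'(\xi)|.
\end{equation}
The \emph{horoballs} at $\xi$ are the sets $\{z \mid P(z,\xi)>c\}$ with $c>0$.
The Busemann function $-\log P(\cdot,\xi)$ is $1$-Lipschitz with respect to $d$.

\subsection{Limit sets}
By a \emph{Kleinian group} we mean a discrete group $G$ of orientation
preserving isometries of $\B^{n+1}$; torsion is allowed. Its \emph{limit set}
$L(G)\subset\S^n$ consists of the accumulation points of the orbit $Go$, and $G$
is \emph{non-elementary} if $L(G)$ has at least three points.

The \emph{horospheric limit set} $\Lh(G)$ consists of those $\xi\in\S^n$ for
which every horoball at $\xi$ meets $Go$. In other words,
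\begin{equation}\label{criterion}
\xi\in\Lh(G)\quad\Longleftrightarrow\quad \sup_{g\in G}P(g(o),\xi)=\infty.
\end{equation}
The \emph{big horospheric limit set} $\LH(G)$ consists of those $\xi$ for which
some horoball at $\xi$ contains infinitely many points of $Go$. These are Borel
sets with $\Lh(G)\subset\LH(G)\subset L(G)$. By the Lipschitz property above,
they do not change if $Go$ is replaced by another orbit.

The \emph{Myrberg limit set} $\LM(G)$, which goes back to \cite{myr31}, consists
of those $\xi\in L(G)$ for which the $G$-images of the ray from $o$ to $\xi$
approximate every geodesic with end points in $L(G)$. That is, for any
distinct $x,y\in L(G)$ there are $g_j\in G$ such that
$$
g_j(o)\to x \quad\text{and}\quad g_j(\xi)\to y\qquad (j\to\infty).
$$

\subsection{The Patterson measure and ergodicity}
This subsection plays no role in the proof of Theorem~\ref{inclusion}.
Let $\delta(G)$ be the exponent of convergence of the series
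$\sum_{g\in G}e^{-s\,d(o,g(o))}$. The group is \emph{of divergence type} if the
series diverges at $s=\delta(G)$. A non-zero finite Borel measure $\mu$ on
$\S^n$ is a \emph{$G$-invariant conformal measure of dimension $s$} if
$\mu(g(A))=\int_A|g'|^s\,d\mu$ for all $g\in G$ and all Borel sets $A$. A
non-elementary group of divergence type has, up to a constant factor, exactly
one such measure of dimension $\delta(G)$. It is called the \emph{Patterson
measure}, and its support is $L(G)$ (see \cite{sul79}, \cite{nic89}).

Part (i) of the following theorem is the Hopf--Tsuji--Sullivan theorem
(\cite{sul79}; see \cite[Th.1.7]{rob03}). Part (ii) is due to Tukia
\cite[Th.4A]{tuk94}; see also \cite{str97} and \cite{falk05}. Either part
will suffice for our purposes.

\begin{theorem}\label{known}
Let $\mu$ be the Patterson measure of a non-elementary Kleinian group $G$ of
divergence type. Then:
\begin{itemize}
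\item[(i)] the diagonal action of $G$ on $L(G)\times L(G)$ is ergodic with
respect to $\mu\times\mu$;
\item[(ii)] $\LM(G)$ has full $\mu$-measure.
\end{itemize}
\end{theorem}

%--------------------------------------------------------------------------
\section{Myrberg points are horospheric for every infinite normal subgroup}
\label{main-section}
%--------------------------------------------------------------------------

We come to the theorem of Falk and Matsuzaki. It is stated in \cite{fm20} for
non-trivial $N$, with the understanding that $N$ is then non-elementary.
Example~\ref{finite} below shows that our formulation covers all cases in
which the inclusion can hold for a point $\xi\in\LM(G)$.

\begin{theorem}\label{inclusion}
If $N$ is an infinite normal subgroup of a non-elementary Kleinian group $G$,
then
$$
\LM(G)\subset\Lh(N).
$$
\end{theorem}

Here is the picture behind the proof. Suppose that a translate of the ray from
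$o$ to $\xi$ starts very close to $x$ and ends very close to $h(x)$, where
$h\in N$ and $h(x)\neq x$. Then $h$ throws the initial point of this long ray
to the vicinity of its end point, and thus deep into a horoball there.
Translating back, we find a conjugate of $h$ that throws $o$ deep into a
horoball at $\xi$.

\begin{proof}[Proof of Theorem~\ref{inclusion}]
There are $h\in N$ and $x\in L(G)$ with $h(x)\neq x$. Otherwise $N$ would fix
three points of $\S^n$, hence the centre of the ideal triangle they span, and
would be finite by discreteness.

Let $\xi\in\S^n$ and $g\in G$. Applying \eqref{poisson} to $z=g^{-1}hg(o)$ and
to $z=o$, and then the first formula in \eqref{moebius} to $h$, we get
\begin{equation}\label{key}
P(g^{-1}hg(o),\xi)
=\frac{P(hg(o),g(\xi))}{P(g(o),g(\xi))}
=|h'(g(o))|\,\frac{|g(o)-g(\xi)|^2}{|hg(o)-g(\xi)|^2}.
\end{equation}
If $\xi\in\LM(G)$, choose $g_j\in G$ with $g_j(o)\to x$ and $g_j(\xi)\to h(x)$.
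Then
$$
|h'(g_j(o))|\,|g_j(o)-g_j(\xi)|^2\to|h'(x)|\,|x-h(x)|^2>0,
\qquad |hg_j(o)-g_j(\xi)|\to 0.
$$
Hence $P(g_j^{-1}hg_j(o),\xi)\to\infty$ by \eqref{key}. Since
$g_j^{-1}hg_j\in N$, this means that $\xi\in\Lh(N)$ by \eqref{criterion}.
\end{proof}

\begin{remark*}
It does not matter whether the geodesics in the definition of $\LM(G)$ are
taken to be oriented. If $g_j(o)\to h(x)$ and $g_j(\xi)\to x$, the same proof
applies with $h^{-1}$ and $h(x)$ in place of $h$ and $x$.
\end{remark*}

The answer to Tukia's question for normal subgroups now follows as in
\cite{fm20}.

\begin{theorem}\label{nullset}
Let $G$ be a non-elementary Kleinian group of divergence type with Patterson
measure $\mu$, and let $N$ be any normal subgroup of $G$. Then $\mu$ is an
$N$-invariant conformal measure of dimension $\delta(G)$, and
$$
\mu(\LH(N)\setminus\Lh(N))=0.
$$
\end{theorem}

\begin{proof}
The first assertion holds because $N\subset G$. If $N$ is finite, then $\LH(N)$
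is empty. If $N$ is infinite, then $\Lh(N)$ has full measure by
Theorem~\ref{inclusion} and Theorem~\ref{known}(ii).
\end{proof}

\begin{example}\label{finite}
If $G$ is torsion free, every non-trivial subgroup is infinite. If $n\leq 2$,
every non-trivial normal subgroup of a non-elementary $G$ is infinite as well.
Indeed, the fixed point set in $\B^{n+1}$ of a finite normal subgroup is
non-empty and $G$-invariant, so its closure contains $L(G)$. The subgroup thus
fixes three points of $\S^n$, and for $n\leq 2$ this makes it trivial.

For $n\geq 3$, non-trivial finite normal subgroups do occur. Let $\Gamma$ be a
cocompact Fuchsian group acting on the disc $\B^{n+1}\cap(\R^2\times\{0\})$, and
extend it to $\B^{n+1}$ in the standard way. It commutes with the rotation
$\rho$ that changes the signs of the last two coordinates. The group
$G=\Gamma\times\langle\rho\rangle$ has Myrberg points by
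Theorem~\ref{known}(ii). On the other hand, $N=\langle\rho\rangle$, like any
finite group, has no limit points at all. So the word `infinite' in
Theorem~\ref{inclusion} cannot be weakened to `non-trivial' in this case.
\end{example}

%--------------------------------------------------------------------------
\section{Two further applications of the formula}
\label{further-section}
%--------------------------------------------------------------------------

Throughout this section $G$ is non-elementary and $N$ is an infinite normal
subgroup. We use the standard facts that $L(G)$ is perfect and has no closed
$G$-invariant subset other than itself and the empty set.

\subsection{Full measure directly from ergodicity}
In the setting of Theorem~\ref{nullset}, we show that
$E:=L(G)\setminus\Lh(N)$ is a nullset using only part (i) of
Theorem~\ref{known}. Let $h$ and $x$ be as in the proof of
Theorem~\ref{inclusion}.

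By ergodicity, the $G$-translates of a non-empty open subset of
$L(G)\times L(G)$ cover a set of full measure. Applying this to a countable
base, we see that almost every pair $(\zeta,\xi)$ has a dense orbit. For such a
pair there are distinct $g_j\in G$ with $g_j(\zeta)\to x$ and
$g_j(\xi)\to h(x)$. The points $g_j(o)$ leave every compact subset of
$\B^{n+1}$ and keep a constant distance from the geodesics joining $g_j(\zeta)$
to $g_j(\xi)$. So a subsequence of them converges to $x$ or to $h(x)$. In the
first case \eqref{key} gives $\xi\in\Lh(N)$ as before. In the second case
\eqref{key}, applied to $h^{-1}$ and $\zeta$, gives $\zeta\in\Lh(N)$. Thus
almost no pair lies in $E\times E$, that is, $\mu(E)^2=0$.

\subsection{Radial limit points}
A point $\xi$ lies in the \emph{radial limit set} $\Lr(G)$ if there are distinct
$g_j\in G$ such that the points $g_j^{-1}(o)$ stay within bounded distance of
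the ray from $o$ to $\xi$. We recover the inclusion $\Lr(G)\subset\LH(N)$ of
\cite[Th.6]{mat02}.

For such $\xi$ and $g_j$, the rays from $g_j(o)$ to $g_j(\xi)$ meet a fixed
ball about $o$. Along a subsequence we therefore have $g_j(o)\to x\in L(G)$ and
$g_j(\xi)\to y\neq x$. The points of $L(G)$ fixed by all of $N$ form a closed
$G$-invariant proper subset, which must be empty. So we can choose $h\in N$
with $h(x)\neq x$. By \eqref{key},
$$
P(g_j^{-1}hg_j(o),\xi)\to|h'(x)|\,\frac{|x-y|^2}{|h(x)-y|^2}\in(0,\infty],
$$
so the points $g_j^{-1}hg_j(o)$ lie in one horoball at $\xi$. Infinitely many of
them are distinct, because $h(x)\neq x$ forces
$d(o,g_j^{-1}hg_j(o))=d(g_j(o),hg_j(o))\to\infty$. Hence $\xi\in\LH(N)$.

The two inclusions thus come from the same limit. It is positive at any radial
limit point, and at a Myrberg point we are free to make it infinite by taking
$y=h(x)$.

\begin{thebibliography}{99}

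\bibitem{cgyz24}
I. Choi, I. Gekhtman, W. Yang and T. Zheng,
\emph{Confined subgroups in groups with contracting elements},
arXiv:2405.09070.

\bibitem{falk05}
K. Falk,
\emph{A note on Myrberg points and ergodicity},
Math. Scand. \textbf{96} (2005), 107--116.

\bibitem{fm20}
K. Falk and K. Matsuzaki,
\emph{On horospheric limit sets of Kleinian groups},
J. Fractal Geom. \textbf{7} (2020), 329--350.
Theorem numbers refer to arXiv:1806.01205.

\bibitem{lo20}
M. Lee and H. Oh,
\emph{Invariant measures for horospherical actions and Anosov groups},
arXiv:2008.05296.

\bibitem{mat02}
K. Matsuzaki,
\emph{Conservative action of Kleinian groups with respect to the
Patterson--Sullivan measure},
Comput. Methods Funct. Theory \textbf{2} (2002), 469--479.

\bibitem{myr31}
P. J. Myrberg,
\emph{Ein Approximationssatz f\"ur die Fuchsschen Gruppen},
Acta Math. \textbf{57} (1931), 389--409.

\bibitem{nic89}
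P. J. Nicholls,
\emph{The ergodic theory of discrete groups},
London Math. Soc. Lecture Note Ser. 143, Cambridge Univ. Press, 1989.

\bibitem{rob03}
T. Roblin,
\emph{Ergodicit\'e et \'equidistribution en courbure n\'egative},
M\'em. Soc. Math. Fr. (N.S.) \textbf{95} (2003).

\bibitem{str97}
B. Stratmann,
\emph{A remark on Myrberg initial data for Kleinian groups},
Geom. Dedicata \textbf{65} (1997), 257--266.

\bibitem{sul79}
D. Sullivan,
\emph{The density at infinity of a discrete group of hyperbolic motions},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 171--202.

\bibitem{sul81}
D. Sullivan,
\emph{On the ergodic theory at infinity of an arbitrary discrete group of
hyperbolic motions},
in: Riemann surfaces and related topics, Ann. of Math. Stud. 97,
Princeton Univ. Press, 1981, 465--496.

\bibitem{tuk94}
P. Tukia,
\emph{The Poincar\'e series and the conformal measure of conical and Myrberg
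limit points},
J. Anal. Math. \textbf{62} (1994), 241--259.

\bibitem{tuk97}
P. Tukia,
\emph{Conservative action and the horospheric limit set},
Ann. Acad. Sci. Fenn. Math. \textbf{22} (1997), 387--394.

\end{thebibliography}

\end{document}
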